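\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\KK{\mathbb K}
\newcommand\kx{\KK^\times}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\FI{\textup{(FI)}}
\newcommand\up{\mathord{\uparrow}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\Kdim{Kdim}

\begin{document}

\title{Noetherian quantum tori and twisted group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which twisted group algebras of solvable groups are noetherian. Over an algebraically closed field, $\KK^eG$ is noetherian if and only if every subgroup $H$ for which $\KK^eH$ is commutative is finitely generated. In particular, this characterizes the noetherian quantum tori of arbitrary rank. For abelian $G$, the Krull dimension of $\KK^eG$ is shown to be the ordinal height of a poset of isotropic subspaces, which extends Brookes' solution of the McConnell--Pettit conjecture. Two applications are given. A binomial algebra in any number of variables is noetherian as soon as its binomial right ideals satisfy the ascending chain condition. Every ordinal $\ge2$ is the Krull dimension of a noetherian tensor product of two simple hereditary noetherian domains.
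\end{abstract}

\subjclass[2020]{16P40, 16P60, 16S35, 16S36, 20F16}
\keywords{quantum torus, twisted group algebra, binomial ideal, noetherian ring, Krull dimension, solvable group}

\maketitle

\section{Introduction}

Our subject is the Hilbert basis theorem for quantum tori, binomial algebras and twisted group algebras, when no finite set of generators is assumed. The untwisted situation is classical, and we recall it first.
\medskip

Hall \cite{Hall} proved that group algebras of polycyclic-by-finite groups are noetherian. Conversely, if $\KK G$ is noetherian, then all subgroups of $G$ are finitely generated. By a theorem of Mal'cev \cite[Chapter 2]{Seg}, a solvable group is polycyclic once its abelian subgroups are finitely generated. So the group algebra of a solvable group is noetherian exactly when all abelian subgroups are finitely generated. Similarly, the algebra of a commutative monoid is noetherian exactly when the monoid is finitely generated \cite[\S7]{Gil}.

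Hall's theorem survives twisting by a $2$-cocycle $e$, and the twisted algebras of finitely generated abelian groups and commutative monoids are well understood. Goodearl \cite[Theorem 3.6, Corollary 4.7]{Good} identified them with quotients of quantum tori and quantum affine spaces by suitable binomial ideals. Brookes \cite{Br} proved the conjecture of McConnell and Pettit \cite{MP} that the Krull dimension of a quantum torus $\KK^e\ZZ^n$ is the largest rank of a subgroup $H$ such that $\KK^eH$ is commutative.

The converse of Hall's theorem does not survive. Its proof uses the augmentation, which a twisted group algebra need not have. Over fields that are not algebraically closed there are commutative counterexamples, even for $G=\QQ$ \cite{Meng}. A counterexample of a different kind is due to Zhang and Dai \cite[\S9]{ZD}, who constructed a noetherian quantum torus of infinite rank in order to settle a problem on Gorenstein projective modules. As far as we know, no criterion for the noetherian property has been available, even when $G$ is free abelian.
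\medskip

We give such a criterion for all solvable groups. Call a subgroup $H\le G$ \emph{isotropic} if $\KK^eH$ is commutative. For $\KK$ algebraically closed, the main results are these:
\begin{itemize}
\item \emph{If $G$ is solvable-by-finite, then $\KK^eG$ is noetherian if and only if all isotropic subgroups of $G$ are finitely generated. For finitely generated $G$, this happens if and only if $G$ is polycyclic-by-finite.} [Theorem \ref{main}]
\item \emph{If $G$ is abelian and $\KK^eG$ is noetherian, then the Krull dimension of $\KK^eG$ is the ordinal height of the poset of isotropic subspaces of $G\otimes\QQ$.} [Theorem \ref{abelian}]
\item \emph{A quotient of a quantum affine space in any number of variables by a binomial ideal is noetherian if and only if it has the ascending chain condition on binomial right ideals.} [Theorem \ref{binomial}]
\end{itemize}
The dimension formula takes every possible value:
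\begin{itemize}
\item \emph{Over sufficiently large fields, each ordinal $\alpha\ge1$ is the Krull dimension of a simple noetherian quantum torus. If $\alpha\ge2$, the torus can be taken to be a tensor product of two simple hereditary noetherian domains.} [Theorem \ref{ordinals}]
\end{itemize}
We do not compute the Krull dimension for nonabelian $G$, and we do not address the question whether every group with a noetherian group algebra is polycyclic-by-finite.

The abelian case relies on the geometric invariant of Brookes and Groves \cite{BG} and on Wadsley's theorems about it \cite{Wa1,Wa2}. The idea of reading off commuting monomials from this invariant comes from \cite{Br}. The new steps are a bound on how far a critical module can split under induction (Proposition \ref{bound}) and a transfinite induction on heights of isotropic subspaces. To reach solvable groups, we prove a version of Mal'cev's theorem for central extensions (Theorem \ref{structure}).

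\subsection{Notation and conventions}
The field $\KK$ is arbitrary unless otherwise specified. Modules are right modules, and $\Kdim$ is Krull dimension in the sense of Gabriel and Rentschler. We abbreviate $V\otimes_\ZZ\QQ$ to $V_\QQ$.

A twisted group algebra $R=\KK^eG$ has a basis $(x_g\mid g\in G)$ with $x_gx_h=e(g,h)x_{gh}$, normalized so that $x_1=1$. For $H\subseteq G$, let $R_H$ be the span of the $x_h$ with $h\in H$. A \emph{monomial} is a nonzero scalar multiple of some $x_g$, and a \emph{binomial} is a sum of at most two monomials. A (right) ideal is \emph{binomial} if it is generated by binomials, or equivalently spanned by them. For subgroups $A\le B$ and an $R_A$-module $X$, set $X\up B:=X\otimes_{R_A}R_B$. This functor is exact and faithful.

Abelian groups, other than $\kx$, are written additively. A \emph{quantum torus} is a twisted group algebra of a free abelian group of any rank.

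\section{Isotropic subgroups}
Here we collect elementary properties of the finiteness condition in the main theorem, and show that the condition is necessary.

\subsection{}
Say that $\KK^eG$ satisfies \FI\ if all isotropic subgroups of $G$ are finitely generated. This condition is unaffected by extending the field or passing to the opposite algebra.

By a \emph{form} we mean an alternating biadditive map $\omega:V\times V\to Z$ of abelian groups. A subgroup of $V$ is \emph{isotropic} if $\omega$ vanishes on it, and $\omega$ satisfies \FI\ if all such subgroups are finitely generated. When $G$ is abelian, the rule $x_ax_b=\omega(a,b)x_bx_a$ defines a form $G\times G\to\kx$, and the two uses of these terms agree.

\begin{lemma}\label{forms}
Let $\omega:V\times V\to Z$ be a form satisfying \FI.

{\rm(a)} If $Y\le Z$ is finitely generated, then the induced form with values in $Z/Y$ satisfies \FI.

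{\rm(b)} If $Z$ has only finitely many elements of each finite order, then the torsion subgroup of $V$ is finite.

{\rm(c)} The form $\omega_\QQ:V_\QQ\times V_\QQ\to Z_\QQ$ has no infinite dimensional isotropic subspace.
\end{lemma}

\begin{proof}
Any subgroup $H\le V$ contains a maximal isotropic subgroup $L$, which is finitely generated. By maximality, $h\mapsto\omega(h,-)$ embeds $H/L$ in $\Hom(L,Z)$. If $\omega(H,H)\subseteq Y$, the image lies in the finitely generated group $\Hom(L,Y)$, which proves (a). If $H$ is torsion and $Z$ is as in (b), then $L$ and $\Hom(L,Z)$ are finite, which proves (b).

(c) Suppose that $v_1,v_2,\ldots\in V$ are independent and all $\omega(v_i,v_j)$ have finite order. Choose $n_j>0$ with $\omega(v_i,n_jv_j)=0$ for all $i<j$. Then the $n_jv_j$ generate an isotropic subgroup of infinite rank.
\end{proof}

\subsection{}\label{height}
Suppose $G$ is abelian and $\KK^eG$ satisfies \FI. By Lemma \ref{forms}(c), the isotropic subspaces of $G_\QQ$ satisfy the ascending chain condition. Hence each of them has an ordinal \emph{height}
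$$h(L):=\sup\{\,h(L')+1\mid L'\supsetneq L,\ L'\text{ isotropic}\,\},$$
where $\sup\varnothing=0$. The height of the whole poset is $h(0)$. If the dimensions of the isotropic subspaces are bounded, then $h(0)$ is their maximum.

\begin{proposition}\label{necessary}
Let $\KK$ be algebraically closed and $G$ any group. If $R=\KK^eG$ has the ascending chain condition on binomial right ideals, then it satisfies \FI.
\end{proposition}

\begin{proof}
Let $H$ be isotropic. The monomials of $R_H$ form an abelian extension of $H$ by the divisible group $\kx$, and this extension splits. So we may rescale the $x_h$ to arrange that $R_H=\KK H$. For $H'\le H$, the binomial right ideal $\sum_{h\in H'}(x_h-1)R$ meets $\KK H$ in the kernel of $\KK H\to\KK[H/H']$, and therefore determines $H'$. Thus $H$ has the ascending chain condition on subgroups.
\end{proof}

\section{Modules over quantum tori of finite rank}
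This section assembles the module theory that we need. Throughout, $G$ is torsionfree abelian, $R=\KK^eG$, and $A$, $B$ denote finitely generated subgroups of $G$. Modules over $R_A$ and $R_B$ are assumed to be finitely generated.

\subsection{}\label{dimension}
Let $X\ne0$ be an $R_A$-module with a finite generating set $\mathcal X$. Choose a basis of $A$, and let $F_r$ be the span of those $x_a$ for which all coordinates of $a$ lie in $[-r,r]$. The Rees algebra $\bigoplus_rF_r$ is a quotient of a quantum affine space in finitely many variables. So the usual theory of Hilbert polynomials applies (cf.~\cite[\S5]{MP}). For large $r$, $\dim_\KK\mathcal XF_r$ is a polynomial in $r$, whose degree is the Gelfand--Kirillov dimension $\dim X$. On modules of dimension $\le m$, the coefficient $e_m(X)$ of $r^m$ is independent of $\mathcal X$ and additive in short exact sequences. Set $\dim0:=-1$ and
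$$\codim X:=\rank A-\dim X.$$
By \cite[\S2]{BG}, $\dim X$ is also the largest rank of a subgroup $C\le A$ such that some element of $X$ has zero annihilator in $R_C$. In particular, dimension is unchanged on restriction to a subgroup of finite index.

The module $X$ is \emph{pure} if all its nonzero submodules have dimension $\dim X$. It is \emph{critical} if all its proper quotients have smaller dimension. Critical modules are pure. A nonzero submodule with least dimension $m$ and, subject to that, least $e_m$ is critical. Hence $X$ has a finite filtration with critical factors. Let $\ell(X)$ be the number of these factors that have dimension $\dim X$. By Schreier refinement, this is the greatest number of factors of dimension $\dim X$ in any chain of submodules.

A \emph{twist} of $X$ is a module obtained from $X$ by an automorphism of $R_A$ that rescales each $x_a$. Twisting preserves dimension and criticality. For $A\le B$, the $R_A$-module $X\up B$ is the direct sum of the twists $X\otimes x_b$, where $b$ runs through coset representatives for $B/A$.

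\begin{lemma}\label{induce}
Let $A\le B$, and let $X\ne0$ be an $R_A$-module.

{\rm(a)} $\codim X\up B=\codim X$.

{\rm(b)} If $X$ is critical and $B/A$ is finite, then $X\up B$ is pure.

{\rm(c)} If $X$ is critical and $B/A$ is torsionfree, then $X\up B$ is critical.
\end{lemma}

\begin{proof}
When $B/A$ is finite, (a) and (b) follow from the decomposition into twists. It remains to prove (a) and (c) for $B=A\oplus\ZZ b$. Let $m:=\dim X$ and $F'_r:=\bigoplus_{|j|\le r}F_rx_b^j$. Then $\dim_\KK\mathcal XF'_r=(2r+1)\dim_\KK\mathcal XF_r$. This gives (a), and also $e_{m+1}(X\up B)=2e_m(X)$.

Let $y=\sum_{i\le k}y_i\otimes x_b^i$ with $y_k\ne0$. Comparing leading coefficients, we get $\dim_\KK yF'_r\ge(2r+1)\dim_\KK y_kF_r$. If $X$ is critical, it follows that $e_{m+1}(yR_B)\ge2e_m(y_kR_A)=2e_m(X)$. Thus $(X\up B)/yR_B$ has dimension at most $m$.
\end{proof}

\subsection{}
For $\chi\in\Hom(A,\RR)$ and $t\in\RR$, let $R_A^{>t}$ and $R_A^{\ge t}$ be the spans of the $x_a$ with $\chi(a)>t$ and $\chi(a)\ge t$, respectively. Set
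$$X^\infty:=\bigcap_{t\in\RR}\mathcal XR_A^{>t}.$$
This is a submodule of $X$, which depends on $\chi$ but not on $\mathcal X$. Any homomorphism $X\to Y$ sends $X^\infty$ into $Y^\infty$, and $(X/X^\infty)^\infty=0$. If $\mathcal X\subseteq\mathcal XR_A^{>0}$, then $\mathcal X\subseteq\mathcal XR_A^{>\epsilon}$ for some $\epsilon>0$, and iteration gives $X^\infty=X$. The \emph{Brookes--Groves invariant} of $X$ therefore has the two descriptions
$$\Delta(X):=\{\chi\mid\mathcal XR_A^{\ge0}\ne\mathcal XR_A^{>0}\}=\{\chi\mid X^\infty\ne X\}.$$
It is unchanged by twisting $X$.

We use the following known results. Part (a) is from \cite[\S3]{BG}, and part (b) is from \cite{Wa1,Wa2}. See also the summary in \cite[\S\S2, 4.2]{Gup}.

\begin{theorem}[Brookes--Groves, Wadsley]\label{BGW}
Let $X$ be an $R_A$-module.

{\rm(a)} $\Delta(X)=\Delta(X')\cup\Delta(X/X')$ for every submodule $X'$.

{\rm(b)} If $X$ is pure of dimension $m$, then $\Delta(X)$ is a finite union of rational convex polyhedral cones, each of dimension $m$.
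\end{theorem}

\begin{lemma}\label{Delta}
Let $X\ne0$ be an $R_A$-module.

{\rm(a)} If $\chi\in\Delta(X)$, then $\rank\ker\chi\ge\codim X$.

{\rm(b)} If $A\le B$ and $\chi\in\Delta(X\up B)$, then $\chi|_A\in\Delta(X)$.
\end{lemma}

\begin{proof}
(a) Otherwise $\chi$ is injective on a subgroup $C$ of rank greater than $\dim X$. Each element of $\mathcal X$ is then killed by a nonzero element of $R_C$. After right multiplication by a monomial, this element lies in $1+R_A^{>0}$. So $\mathcal X\subseteq\mathcal XR_A^{>0}$, a contradiction.

(b) If $\mathcal X\subseteq\mathcal XR_A^{>0}$, then $\mathcal X\otimes1\subseteq(\mathcal X\otimes1)R_B^{>0}$.
\end{proof}

\subsection{}
Call $\chi\in\Delta(X)$ \emph{generic} if $\rank\ker\chi=\codim X$. The subspaces $(\ker\chi)_\QQ$ of $G_\QQ$, for generic $\chi\in\Delta(X)$, are the \emph{carriers} of $X$.

Let $L:=\ker\chi$. Discarding the terms outside $R_L$ gives a ring homomorphism $R_A^{\ge0}\to R_L$, written $f\mapsto f_0$. For a right ideal $J$ of $R_A$, let $J^\chi$ be the image of $J\cap R_A^{\ge0}$. It is a right ideal of $R_L$.

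The next lemma is essentially contained in \cite{BG,Br}. We include a proof in the form needed here.

\begin{lemma}\label{carriers}
Let $X$ be a critical $R_A$-module.

{\rm(a)} The set of carriers of $X$ is finite and nonempty. For each $\chi\in\Delta(X)$, the space $(\ker\chi)_\QQ$ contains a carrier.

{\rm(b)} If $\chi\in\Delta(X)$ is generic, then $X^\infty=0$, and $\chi\in\Delta(X')$ for all nonzero submodules $X'$ of $X$.

{\rm(c)} If $X=R_A/I$ and $\chi\in\Delta(X)$ is generic with kernel $L$, then $R_L/I^\chi$ is nonzero and finite dimensional over $\KK$.

{\rm(d)} All carriers of $X$ are isotropic.
\end{lemma}

\begin{proof}
(a) The annihilator $L\le A$ of a cone in Theorem \ref{BGW}(b) has rank $\codim X$. The cone is not covered by countably many hyperplanes that do not contain it, so it has a point with kernel exactly $L$. Hence the carriers are precisely these spaces $L_\QQ$.

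(b) If $X'\ne0$, then $\chi\notin\Delta(X/X')$ by Lemma \ref{Delta}(a). So $\chi\in\Delta(X')$. If $X^\infty\ne0$, then taking $X'=X^\infty$ gives $X/X^\infty=(X/X^\infty)^\infty=0$, contrary to $\chi\in\Delta(X)$.

(c) Since $\chi\in\Delta(X)$, we have $1\notin I^\chi$. Write $A=L\oplus C$, so that $\rank C=\dim X$, and let $a_1,\dots,a_c$ be a basis of $L$. For each $i$, the right ideal $I$ contains a nonzero element of $R_{\ZZ a_i\oplus C}$. As $\chi$ is injective on $C$, it follows that $I^\chi$ contains a nonzero Laurent polynomial in $x_{a_i}$. The right multiples of these polynomials by monomials reduce every $x_a$, $a\in L$, to a combination of monomials with exponents in a fixed bounded box.

(d) By (b), we may assume that $X$ is cyclic. Taking determinants on the module in (c) shows that $\omega(a,b)$ is a root of unity for all $a,b\in L$.
\end{proof}

\section{Twisted group algebras of abelian groups}
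We now prove that \FI\ implies the noetherian property for abelian groups, and compute the Krull dimension. Until Theorem \ref{abelian}, assume that $\KK$ is algebraically closed, $G$ is torsionfree abelian, and $R=\KK^eG$ satisfies \FI.

\subsection{}
For a finitely generated subgroup $A$, set $\widehat A:=G\cap A_\QQ$. This group need not be finitely generated (see Example \ref{padic}), and a critical $R_A$-module may break up when it is induced towards $\widehat A$. We first show that it can do so only finitely often.

\begin{lemma}\label{finitelength}
Let $L\le G$ be finitely generated with $L_\QQ$ isotropic, and let $T$ be a finite dimensional $R_L$-module. Then the lengths of the modules $T\up L'$, for $L\le L'\le\widehat L$, are bounded.
\end{lemma}

\begin{proof}
Choose an isotropic subgroup $L_0$ of finite index in $L$. The restriction of $T$ to $R_{L_0}$ has a filtration with one-dimensional factors, and $T$ is a quotient of the module induced from this restriction. So it suffices to bound the length of $\lambda\up L'$ for a one-dimensional $R_{L_0}$-module $\lambda$.

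Let $H:=\{b\in\widehat L\mid\omega(b,L_0)=1\}$. Then $\omega$ induces a form on the torsion group $H/L_0$, and this form satisfies \FI. By Lemma \ref{forms}(b), $H/L_0$ is finite. The module $\lambda\up L'$ is the direct sum of the lines $\lambda\otimes x_b$, for $b\in L'/L_0$. These lines are $R_{L_0}$-submodules, and two of them are isomorphic exactly when their indices differ by an element of $H$. So the weight spaces for $R_{L_0}$ have dimension at most $|H/L_0|$, and the $x_b$ permute them transitively. A submodule is thus determined by its intersection with one weight space, and the length is at most $|H/L_0|$.
\end{proof}

\begin{proposition}\label{bound}
Let $M$ be a critical $R_A$-module. Then $\ell(M\up B)$ is bounded as $B$ ranges over the finitely generated groups with $A\le B\le\widehat A$.
\end{proposition}

\begin{proof}
Replacing $M$ by a nonzero submodule does not change $\ell(M\up B)$, so assume that $M=R_A/I$. Set $m:=\dim M$, and fix a generic $\chi\in\Delta(M)$ with kernel $L$. Given $B$, extend $\chi$ to $B$ in the only possible way. The extension has kernel $L':=B\cap\widehat L$. Call a right ideal $J\supseteq IR_B$ of $R_B$ \emph{saturated} if $R_B/J$ has no nonzero submodule of dimension less than $m$.

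\textbf{Claim 1}: If $J$ is saturated, then $J=\bigcap_t(J+R_B^{>t})$.

View $Q:=R_B/J$ as an $R_A$-module. Since $B/A$ is finite, the claim says that $Q^\infty=0$. The largest $R_A$-submodule of $Q$ of dimension less than $m$ is stable under all $x_b$, and so it is zero. Now $Q$ is a quotient of a finite direct sum of twists of $M$, and each of these twists maps to $Q$ either injectively or by zero. Choose a maximal independent family $Y_1,\dots,Y_s$ among the nonzero images, and let $Y$ be its sum. Every nonzero image meets $Y$ nontrivially, so $\dim Q/Y<m$.

Let $Q_i$ be the quotient of $Q/\sum_{j\ne i}Y_j$ by its largest submodule of dimension less than $m$. Then $Q_i$ is pure, $Y_i$ embeds in $Q_i$, and $\dim Q_i/Y_i<m$. Hence $Q_i$ is critical and $\chi\in\Delta(Q_i)$. By Lemma \ref{carriers}(b), $Q_i^\infty=0$. The kernel of $Q\to\bigoplus_iQ_i$ meets $Y$ trivially, so it has dimension less than $m$ and must vanish. Therefore $Q^\infty=0$.

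\textbf{Claim 2}: If $J$ is saturated and $J'\supseteq J$ is a right ideal with $(J')^\chi=J^\chi$, then $J'=J$.

Choose $g_1,\dots,g_k\in J\cap R_B^{\ge0}$ such that the $(g_i)_0$ generate $J^\chi$. Let $0\ne f\in J'$, and let $\chi(b)$ be the least value of $\chi$ on the support of $f$. Then $(fx_b^{-1})_0=\sum_i(g_i)_0h_i$ for some $h_i\in R_{L'}$. The element $f-\sum_ig_ih_ix_b$ lies in $f+J$ and in $R_B^{>\chi(b)}$. Repeat this step. All values of $\chi$ that ever occur lie in a fixed set $\Sigma+\Pi$, where $\Sigma$ is finite and $\Pi$ is the monoid generated by finitely many positive reals. Such a set has only finitely many elements below any bound. So either we reach $0$, or the least values tend to infinity. In both cases $f\in J$, by Claim 1.

Now take a chain of right ideals containing $IR_B$ which has $\ell(M\up B)$ factors, all of dimension $m$. Replace each term $J$ by the largest right ideal $\widetilde J\supseteq J$ with $\dim\widetilde J/J<m$. The new chain is strictly increasing and consists of saturated right ideals. By Claim 2, it yields a strictly increasing chain of right ideals of $R_{L'}$ containing $I^\chi R_{L'}$. Thus $\ell(M\up B)$ is at most the length of $(R_L/I^\chi)\up L'$. This is bounded, by Lemmas \ref{carriers} and \ref{finitelength}.
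\end{proof}

\begin{proposition}\label{upper}
Let $A\le G$ be finitely generated, $M$ a critical $R_A$-module, and $\alpha$ the largest height of a carrier of $M$. Then $M\up G$ is noetherian and $\Kdim M\up G\le\alpha$.
\end{proposition}

\begin{proof}
We argue by transfinite induction on $\alpha$, for all pairs $(A,M)$ at once. Set $c:=\codim M$.

\textbf{Claim}: Let $B\ge A$ be finitely generated, and let $X$ be a subquotient of $M\up B$ with $\codim X>c$. Then $X\up G$ is noetherian and $\Kdim X\up G<\alpha$.

We may assume that $X$ is critical. Let $L'=(\ker\chi)_\QQ$ be a carrier of $X$, where $\chi\in\Delta(X)$. Theorem \ref{BGW}(a) and Lemma \ref{Delta}(b) show that $\chi|_A\in\Delta(M)$. By Lemma \ref{carriers}(a), $L'$ contains a carrier $L$ of $M$. Both spaces are isotropic, and $\dim_\QQ L'>c=\dim_\QQ L$. Hence $h(L')<h(L)\le\alpha$. Since $X$ has only finitely many carriers, the induction hypothesis proves the claim.

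By Proposition \ref{bound}, we can choose a finitely generated $B$ with $A\le B\le\widehat A$ and $\ell(M\up B)$ maximal. Filter $M\up B$ with critical factors. The claim disposes of the factors of codimension greater than $c$, so it remains to treat a factor $X$ of codimension $c$.

Let $B'\ge B$ be any finitely generated subgroup of $G$, and set $B'':=B'\cap\widehat A$. Maximality of $\ell(M\up B)$ forces $\ell(X\up B'')=1$. Since $X\up B''$ is pure by Lemma \ref{induce}(b), it is critical. Then $X\up B'$ is critical by Lemma \ref{induce}(c).

Any nonzero $y\in X\up G$ lies in some $X\up B'$, and
$$(X\up G)/yR\cong\bigl((X\up B')/yR_{B'}\bigr)\up G.$$
The claim applies to the module on the right. So every proper quotient of $X\up G$ is noetherian, with Krull dimension less than $\alpha$. Therefore $X\up G$ is noetherian, with Krull dimension at most $\alpha$.
\end{proof}

\begin{theorem}\label{abelian}
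Let $\KK$ be any field and $G$ any abelian group. If $R=\KK^eG$ satisfies \FI, then $R$ is left and right noetherian, and its left and right Krull dimensions equal the ordinal $h(0)$ of {\rm\S\ref{height}}.
\end{theorem}

\begin{proof}
By symmetry, we work on the right. For the noetherian property and the inequality $\Kdim R\le h(0)$, we may extend $\KK$ to its algebraic closure. The torsion subgroup of $G$ is finite by Lemma \ref{forms}(b), so it has a torsionfree complement $G_1$. Since $R$ is a finitely generated $R_{G_1}$-module, we may also assume that $G=G_1$. Now apply Proposition \ref{upper} with $A=0$ and $M=\KK$, whose only carrier is $0$.

For the reverse inequality, return to the given $\KK$ and $G$. Let $H$ be a torsionfree isotropic subgroup and $\lambda$ a one-dimensional $R_H$-module. We show by induction on $h(H_\QQ)$ that $\Kdim\lambda\up G\ge h(H_\QQ)$. Let $L'\supsetneq H_\QQ$ be isotropic, and choose $a\in G$ with image in $L'\setminus H_\QQ$. After replacing $a$ by a multiple, $H':=H\oplus\ZZ a$ is isotropic. The module $\lambda\up H'\cong\KK[x_a^{\pm1}]$ has an infinite descending chain with one-dimensional factors. So $\lambda\up G$ has an infinite descending chain whose factors have Krull dimension at least $h(H'_\QQ)\ge h(L')$. Thus $\Kdim\lambda\up G\ge h(L')+1$, which completes the induction. Finally, take $H=0$.
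\end{proof}

Noetherian examples with $G$ not finitely generated occur already in rank two, and with all commutation scalars roots of unity.

\begin{example}\label{padic}
Let $\KK$ be algebraically closed, $p$ a prime different from its characteristic, and $\theta$ an irrational $p$-adic integer. Following a classical construction of Pontryagin, set
$$G:=\{(a,b)\in\ZZ[1/p]^2\mid b-\theta a\in\ZZ_p\}.$$
Then $G/\ZZ^2$ is infinite and torsion, but every rank one subgroup of $G$ is cyclic. Choose a homomorphism $\zeta:\ZZ[1/p]\to\kx$ with kernel $\ZZ$, and let $e((a,b),(a',b')):=\zeta(ab')$. Then $\omega(u,v)=\zeta(\det(u,v))$. An isotropic subgroup containing independent elements $u,v$ lies in the lattice of those $w\in\QQ^2$ with $\det(w,u),\det(w,v)\in\ZZ$. Hence \FI\ holds. By Theorem \ref{abelian}, $\KK^eG$ is noetherian of Krull dimension $2$, although it is not affine.
\end{example}

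\section{Twisted group algebras of solvable groups}
For solvable $G$, we show that \FI\ makes the group of monomials nilpotent of class at most two, up to a polycyclic quotient. The algebra is then built from a family of twisted group algebras of abelian groups, to which Theorem \ref{abelian} applies.

\subsection{}
We use repeatedly the fact that a solvable group of automorphisms of a polycyclic group is polycyclic \cite[Chapter 2]{Seg}. A group acts \emph{nilpotently} on a module if some power of its augmentation ideal acts as zero. Call a group $\Gamma$ \emph{good} on a module $W$ if it has a normal subgroup that acts nilpotently on $W$ and has polycyclic quotient.

A product of two normal subgroups acting nilpotently again acts nilpotently. So a good group has a unique largest such subgroup. Also, $\Gamma$ is good on $W$ if it is good on the factors of a finite invariant filtration.

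\begin{lemma}\label{linear}
Let $\omega:W\times W\to U$ be a form of $\QQ$-vector spaces with no infinite dimensional isotropic subspace. Let $\Gamma$ be a group of automorphisms of $W$ such that $\omega(vg,wg)=\omega(v,w)$ for all $g\in\Gamma$ and $v,w\in W$.

{\rm(a)} If $\Gamma$ is abelian, then the algebra of endomorphisms spanned by $\Gamma$ has a nilpotent ideal of finite codimension.

{\rm(b)} If $\Gamma$ is solvable and each of its elements satisfies a monic polynomial over $\ZZ$, then $\Gamma$ is good on $W$.
\end{lemma}

\begin{proof}
Let $a\mapsto\bar a$ be the involution of $\QQ\Gamma$ that inverts group elements, so that $\omega(va,w)=\omega(v,w\bar a)$. Choose a maximal invariant isotropic subspace $L$. It is finite dimensional, and $W/L^\perp$ embeds equivariantly in $\Hom(L,U)$. The form induced on $W':=L^\perp/L$ satisfies our hypothesis and has no nonzero invariant isotropic subspace.

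(a) If $s=\bar s$, then $\omega(v,vs)=\omega(vs,v)$, and so $\omega(v,vs)=0$. If $a$ and $b$ are both symmetric or both skew, then $b\bar a$ is symmetric, whence $\omega(va,vb)=0$. So $v\QQ\Gamma$ is a sum of two isotropic subspaces, and it is finite dimensional for every $v$.

Suppose that no ideal of finite codimension in $\QQ\Gamma$ kills $W'$. Given $v_1,\dots,v_j\in W'$, let $I$ be their common annihilator, and choose $0\ne v_{j+1}\in W'\bar I$. The subspace $X:=\{v\in W'\mid vI=0\}$ is orthogonal to $W'\bar I$. So $X\cap W'\bar I$ is invariant and isotropic, hence zero. Thus $v_{j+1}$ is orthogonal to $v_1,\dots,v_j$ and lies outside their span. Continuing, we obtain an infinite dimensional isotropic subspace, which is impossible.

Hence each of $L$, $W'$ and $W/L^\perp$ is killed by an ideal of finite codimension. The cube of the intersection of these ideals kills $W$.

(b) First let $\Gamma$ be abelian. By (a), the algebra spanned by $\Gamma$ is a finite product of number fields modulo a nilpotent ideal. The image of $\Gamma$ in this product consists of algebraic units, so it is finitely generated by Dirichlet's theorem. The kernel acts nilpotently. Thus $\Gamma$ is good.

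In general, it suffices to show that $\Gamma$ is good on $W'$ and on the composition factors of $L$, the latter with the zero form. On each of these spaces, a normal subgroup acting nilpotently acts trivially. This is clear for the composition factors. For $W'$, let $\mathfrak a$ be the augmentation ideal of such a subgroup. If $k\ge1$ and $W'\mathfrak a^{k+1}=0$, then $W'\mathfrak a^k$ is invariant and isotropic, hence zero. So $W'\mathfrak a=0$.

Replacing $W$ by one of these spaces and $\Gamma$ by its image, we may therefore assume that no nontrivial normal subgroup acts nilpotently. Every good normal subgroup of $\Gamma$ is then polycyclic, since its largest nilpotently acting normal subgroup is normal in $\Gamma$.

Suppose $\Gamma$ is nilpotent. A maximal abelian normal subgroup $Q$ is good, hence polycyclic. It is its own centralizer, so $\Gamma/Q$ is a solvable group of automorphisms of $Q$, and $\Gamma$ is polycyclic. This proves (b) for nilpotent groups. For solvable $\Gamma$, induction on derived length shows that $\Gamma'$ is good, hence polycyclic. The centralizer $C$ of $\Gamma'$ is nilpotent and normal, hence also polycyclic. Finally, $\Gamma/C$ is a solvable group of automorphisms of $\Gamma'$. So $\Gamma$ is polycyclic.
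\end{proof}

\subsection{}\label{classtwo}
Let $G$ be solvable, and assume that $\KK^eG$ satisfies \FI. Let $E$ be the group of monomials and $D:=\kx$, so that $E/D=G$. Every abelian subgroup of $E$ is finitely generated modulo $D$.

Consider a normal subgroup $N\supseteq D$ of $E$ that is nilpotent of class at most two. Let $Z$ be its center and $V:=N/Z$, both written additively. Commutators give a form $\omega:V\times V\to Z$ satisfying \FI, and $Z/D$ is finitely generated. By Lemma \ref{forms}(b), the torsion subgroup of $V$ is finite.

The group $E$ acts on $V$ and $Z$ compatibly with $\omega$, and it fixes $D$. For $g\in E$, the group $Z(g-1)$ is therefore finitely generated. By Lemma \ref{forms}(a), the form
$$\omega_g:=\omega\bmod Z(g-1)$$
satisfies \FI, and it is $g$-invariant. So $\omega_g(v,v(g^k+g^{-k}))=0$ for all $v$ and $k$. It follows that $v\ZZ[g+g^{-1}]$ is isotropic for $\omega_g$. Since $\ZZ[g^{\pm1}]$ is spanned by $1$ and $g$ over $\ZZ[g+g^{-1}]$, we obtain:
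\begin{equation}\label{locfin}
v\ZZ[g^{\pm1}]\ \text{is a finitely generated group}\qquad\forall\;v\in V,\ g\in E.
\end{equation}

\begin{lemma}\label{good}
In the situation of {\rm\S\ref{classtwo}}, the centralizer $E_1$ of $Z/D$ in $E$ is good on $V_\QQ$.
\end{lemma}

\begin{proof}
Set $W:=V_\QQ$, $U:=Z_\QQ$ and $U_0:=D_\QQ$, and extend all forms to $W$. By Lemma \ref{forms}(c), neither $\omega$ nor any $\omega_g$ has an infinite dimensional isotropic subspace. Lemma \ref{linear}(a), applied to $\omega_g$, shows that each $g\in E$ satisfies a polynomial on $W$. By \eqref{locfin}, its minimal polynomial has integer coefficients. However, $E_1$ need not fix the values of $\omega$. We show that it does so on a subspace of finite codimension.

The form $\beta:=\omega\bmod U_0$ is $E_1$-invariant, with values in the finite dimensional space $U/U_0$. Among the subspaces $W_0$ of finite codimension in $W$, choose one for which the span $Y$ of $\beta(W_0,W_0)$ is minimal. Intersecting with $W_0$, we see that $Y$ lies in the span of $\beta(W',W')$ for every $W'$ of finite codimension. Set
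$$W_1:=\{w\in W\mid\beta(w,W)\subseteq Y\}.$$
This subspace is $E_1$-invariant. It contains all vectors of $W_0$ that are $\beta$-orthogonal to a fixed complement of $W_0$, and so it has finite codimension.

Let $g\in E_1$, and let $u$ be the unipotent part in its Jordan decomposition on $W$. Jordan decomposition is compatible with tensor products and equivariant maps, so $u$ preserves $\omega_g$. The nilpotent operator $n:=\log u$ is thus skew-adjoint for $\omega_g$. Hence $Wn\cap\ker n$ is isotropic for $\omega_g$, and so finite dimensional. As $n$ is nilpotent, $Wn$ is finite dimensional. Thus $W':=\ker n$ has finite codimension.

Now $g$ is semisimple on $W'$, and hence on the span of $\omega(W',W')$ in $U$. But $(g-1)^2=0$ on $U$, so $g$ fixes this span. It also fixes $U_0$, and therefore it fixes the preimage of $Y$ in $U$. That preimage contains $\omega(W_1,W_1)$.

Lemma \ref{linear}(b) now applies to the action of $E_1$ on $W_1$ with the form $\omega$, and on $W/W_1$ with the zero form.
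\end{proof}

\begin{theorem}\label{structure}
Let $G$ be solvable, and assume that $\KK^eG$ satisfies \FI. Then the group $E$ of monomials has a normal subgroup $N\supseteq\kx$, nilpotent of class at most two, such that $E/N$ is polycyclic. Moreover, all finitely generated subgroups of $G$ are polycyclic.
\end{theorem}

\begin{proof}
\textbf{Claim 1}: $E$ has a nilpotent normal subgroup $P\supseteq D$ with $E/P$ polycyclic.

By Zorn's lemma, choose $N$ maximal among the subgroups considered in \S\ref{classtwo}. Its centralizer $C$ in $E$ equals $Z$. Otherwise, let $B/Z$ be the last nontrivial term of the derived series of $C/Z$. Then $NB$ would be a larger normal subgroup of class at most two.

Let $E_1$ be as in Lemma \ref{good}, so that $E/E_1$ is polycyclic. By that lemma, and because the torsion subgroup of $V$ is finite, $E_1$ has a normal subgroup $E_2$ with polycyclic quotient that acts nilpotently on $V$. As $E_2$ also centralizes $Z/D$ and $D$, it centralizes the factors of a finite normal series of $N$. It therefore induces a nilpotent group of automorphisms of $N$. So some term of the lower central series of $E_2$ lies in $C=Z$. Since $[Z,E_2,E_2]=1$, the group $E_2$ is nilpotent.

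By Fitting's theorem and the maximal condition in $E_1/E_2$, the group $E_1$ has a largest nilpotent normal subgroup $P$. This subgroup has the required properties.

\textbf{Claim 2}: If $P$ is as in Claim 1 and its class $c$ is as small as possible, then $c\le2$.

Suppose $c\ge3$, and write $\gamma_i$ for the terms of the lower central series. The group $A:=\gamma_{c-1}(P)D$ is abelian, so $A/D$ is finitely generated. The centralizer of $A/D$ in $P$ is again as in Claim 1. Replacing $P$ by it, and redefining $A$ accordingly, we may assume that $\gamma_c(P)\le D$.

Choose finitely many commutators $[y_1,\dots,y_{c-1}]$, with $y_i\in P$, that generate $A$ modulo $D$. For each of them and each permutation $\pi$ of $\{1,\dots,c-1\}$, the map
$$P\longrightarrow A/D,\qquad a\longmapsto[a,y_{\pi(1)},\dots,y_{\pi(c-2)}]D$$
is a homomorphism. Let $P_0$ be the intersection of all their kernels, so that $P/P_0$ is finitely generated abelian. For $a\in P_0$, all commutators $[a,y_{\pi(1)},\dots,y_{\pi(c-1)}]$ are trivial, because $D$ is central. By the Jacobi identity in the graded Lie ring of $P$, the element $[a,[y_1,\dots,y_{c-1}]]$ is a product of such commutators and their inverses. So $P_0$ centralizes $A$. The centralizer of $A$ in $P$ is therefore as in Claim 1, and its class is at most $c-1$. This contradiction proves Claim 2, and with it the first assertion.

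Condition \FI\ passes to subgroups, so for the second assertion we may assume that $G$ is finitely generated. Take $N$ as in the first assertion. Since $E/N$ is finitely presented, $V=N/Z$ is a finitely generated $\ZZ[E/N]$-module. Since $E/N$ is a product of finitely many cyclic subgroups, \eqref{locfin} shows that $V$ is a finitely generated group. As $Z/D$ is also finitely generated, $G$ is polycyclic.
\end{proof}

\begin{lemma}\label{fibres}
Let $C$ be a commutative noetherian ring, $V$ an abelian group, and $S=C^fV$ a twisted group ring, with $C$ central. If $S\otimes_C\kappa(\mathfrak p)$ is right noetherian for the residue field $\kappa(\mathfrak p)$ of each prime ideal $\mathfrak p$ of $C$, then $S$ is right noetherian.
\end{lemma}

\begin{proof}
By noetherian induction on $C$, assume that $C\ne0$ and that $S/aS$ is right noetherian for all nonzero $a\in C$. If $ab=0$ with $a,b\ne0$, then $aS$ is a cyclic module over $S/bS$, and we are done. So let $C$ be a domain, and let $J$ be a right ideal of $S$.

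The hypothesis for $\mathfrak p=0$ gives a finitely generated $A\le V$ such that $J/J_0$ is $C$-torsion, where $J_0:=(J\cap S_A)S$. The ring $S_A$ is noetherian. Hence $J_0$ is finitely generated, and so is the $C$-torsion submodule $T$ of $M:=S_A/(J\cap S_A)$. In particular, $Ta=0$ for some nonzero $a\in C$. As a $C$-module, $S/J_0=M\otimes_{S_A}S$ is a direct sum of copies of $M$, so its torsion submodule is $T\otimes_{S_A}S$. This is a finitely generated module over $S/aS$, hence noetherian, and it contains $J/J_0$. Thus $J$ is finitely generated.
\end{proof}

\begin{theorem}\label{main}
Let $\KK$ be algebraically closed, $G$ a solvable-by-finite group, and $R=\KK^eG$. The following are equivalent:

{\rm(a)} $R$ is right noetherian.

{\rm(b)} $R$ is left noetherian.

{\rm(c)} $R$ has the ascending chain condition on binomial right ideals.

{\rm(d)} Every subgroup $H\le G$ such that $\KK^eH$ is commutative is finitely generated.

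If $G$ is finitely generated, these conditions hold if and only if $G$ is polycyclic-by-finite. Condition {\rm(d)} implies the others over any field.
\end{theorem}

\begin{proof}
(a)$\Longrightarrow$(c) is trivial, and (c)$\Longrightarrow$(d) is Proposition \ref{necessary}.

(d)$\Longrightarrow$(a): Here $\KK$ may be arbitrary. A crossed product of a right noetherian ring by a polycyclic-by-finite group is right noetherian \cite[Theorem 1.5.12]{MR}. So we may assume that $G$ is solvable, and it suffices to treat the span $S$ of the subgroup $N$ given by Theorem \ref{structure}.

With the notation of \S\ref{classtwo}, the span $C$ of $Z$ is an affine central subalgebra of $S$, and $S=C^fV$ for a suitable cocycle $f$. For a prime $\mathfrak p$ of $C$, the algebra $S\otimes_C\kappa(\mathfrak p)$ is a twisted group algebra of $V$. Its commutation form is the composite of $\omega$ with the homomorphism $Z\to\kappa(\mathfrak p)^\times$. The kernel of this homomorphism meets $D$ trivially, so it is finitely generated. By Lemma \ref{forms}(a), $S\otimes_C\kappa(\mathfrak p)$ satisfies \FI, and by Theorem \ref{abelian} it is noetherian. Lemma \ref{fibres} now shows that $S$ is right noetherian.

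Since (d) is left-right symmetric, it is also equivalent to (b). The statement about finitely generated groups follows from Theorem \ref{structure}.
\end{proof}

\begin{remark}
Neither hypothesis can simply be dropped. The commutative examples in \cite{Meng} show that (a) does not imply (d) over arbitrary fields. The group algebra of a nonabelian free group satisfies (d) but not (a).
\end{remark}

\section{Binomial algebras in arbitrarily many variables}
We turn to the binomial algebras of \cite{Good}, with the restriction to finitely many variables removed. Their noetherian property reduces to that of certain twisted group algebras.

\subsection{}
Let $I$ be any set and $(q_{ij})$ an $I\times I$ matrix over $\kx$ with $q_{ii}=q_{ij}q_{ji}=1$. The corresponding quantum affine space has generators $x_i$, for $i\in I$, and relations $x_ix_j=q_{ij}x_jx_i$. Let $R$ be its quotient by a binomial ideal. We call $R$ a \emph{binomial algebra}, and its \emph{monomials} are the nonzero images of monomials. They commute up to nonzero scalars. Any twisted semigroup algebra $\KK^eS$ of a commutative monoid is a binomial algebra, with $I=S$.

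The distinct lines spanned by monomials of $R$ are linearly independent (cf.~\cite[Lemma 4.3]{Good}). Indeed, the defining ideal is spanned by binomials. Join two basis monomials when they occur together in one of these binomials. The ideal is then the direct sum of its intersections with the spans of the connected components, and each intersection has codimension at most one.

A \emph{group quotient} of $R$ is a nonzero quotient by a binomial ideal in which every monomial has a monomial inverse. By the previous paragraph, a group quotient is a twisted group algebra of an abelian group.

\begin{theorem}\label{binomial}
Let $R$ be a binomial algebra over an algebraically closed field. The following are equivalent:

{\rm(a)} $R$ is right noetherian.

{\rm(b)} $R$ is left noetherian.

{\rm(c)} $R$ has the ascending chain condition on binomial right ideals.

{\rm(d)} $R$ has the ascending chain condition on binomial ideals, and all group quotients of $R$ satisfy \FI.
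\end{theorem}

\begin{proof}
(a)$\Longrightarrow$(c) is trivial, and (c)$\Longrightarrow$(d) follows from Proposition \ref{necessary}. As (d) is left-right symmetric, it remains to prove (d)$\Longrightarrow$(a). Suppose this fails. By the chain condition, we may assume that $R$ is not right noetherian, while its quotients by nonzero binomial ideals are.

Let $u$ be a monomial. Left multiplication by $u$ sends each monomial to a monomial or to zero, so the right annihilator of $u$ is spanned by binomials. It is an ideal because $uR=Ru$. If it were nonzero, both $uR$ and $R/uR$ would be noetherian right modules, which is impossible. So all monomials are regular.

Let $T$ be the span of the monomials that have monomial inverses, and $\mathfrak m$ the span of the others. Then $\mathfrak m$ is an ideal, and $T\cong R/\mathfrak m$ is a group quotient. By Theorem \ref{abelian}, $T$ is noetherian. By the chain condition, $\mathfrak m=y_1R+\dots+y_kR$ for some monomials $y_i$.

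Any monomial $u\in\mathfrak m$ has the form $y_iu'$ with $u'$ a monomial, and $uR\subseteq u'R$. If equality held, then $u'=uw$ for some monomial $w$. Cancelling $u$ from $u=y_iuw$ would then give $y_i$ a monomial inverse. So $uR\subsetneq u'R$. By the chain condition again, every monomial is a product of some of the $y_i$ and a monomial of $T$. Thus $R$ is obtained from $T$ by adjoining $y_1,\dots,y_k$ in turn, and each $y_i$ normalizes the preceding subalgebra. By \cite[Theorem 1.2.10]{MR}, $R$ is right noetherian, a contradiction.
\end{proof}

\begin{corollary}
Let $\KK$ be algebraically closed and $S$ a cancellative commutative monoid with group of units $U$. Then $\KK^eS$ is noetherian if and only if $S$ is generated by $U$ and finitely many further elements, and $\KK^eU$ satisfies \FI.
\end{corollary}

\begin{proof}
All monomials of $\KK^eS$ are regular, and the algebra $T$ of the preceding proof is $\KK^eU$. Both implications follow from the last two paragraphs of that proof, together with Theorem \ref{main}.
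\end{proof}

\section{Quantum tori with prescribed Krull dimension}
Finally, we evaluate the formula of Theorem \ref{abelian} for quantum tori defined by graphs. Subgroups of finite rank in a free abelian group are finitely generated. So a quantum torus $\KK^eG$ satisfies \FI\ exactly when $G_\QQ$ has no infinite dimensional isotropic subspace.

\subsection{}
Let $X$ be a graph on a totally ordered vertex set $I$. For $i<j$, set $q_{ij}:=1$ if $i$ and $j$ are adjacent, and choose the remaining $q_{ij}\in\kx$ to be multiplicatively independent. Let $\mathcal T_X$ be the quantum torus on $\ZZ^{(I)}$ with these parameters. Vectors $u,w\in\QQ^{(I)}$ are orthogonal if and only if $u_iw_j=u_jw_i$ for all nonadjacent $i,j$.

If $X$ has no infinite clique, define heights $h_X(\sigma)$ of cliques by the recursion of \S\ref{height}.

\begin{proposition}\label{graph}
The algebra $\mathcal T_X$ is noetherian if and only if $X$ has no infinite clique. In that case, $\Kdim\mathcal T_X=h_X(\varnothing)$.
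\end{proposition}

\begin{proof}
An infinite clique gives a commutative Laurent polynomial subalgebra in infinitely many variables, over which $\mathcal T_X$ is free. Then $\mathcal T_X$ is not noetherian. Assume now that there is no infinite clique.

Let $L$ be a finite dimensional isotropic subspace. Call $\sigma\subseteq I$ a \emph{base} for $L$ if the coordinates indexed by $\sigma$ form a basis of $L^*$. For distinct $i,j\in\sigma$, there are $u,w\in L$ with $u_iw_j-u_jw_i=1$. So every base is a clique. If $L\subsetneq L'$, then any base for $L$ extends to a strictly larger base for $L'$. Hence there is no infinite dimensional isotropic subspace, and induction gives $h(L)\le h_X(\sigma)$. Conversely, each clique $\sigma$ spans an isotropic subspace, whose height is at least $h_X(\sigma)$. Now apply Theorem \ref{abelian}.
\end{proof}

The torus of Zhang and Dai \cite[\S9]{ZD} is the case where $X$ is a disjoint union of complete graphs on $1,2,3,\dots$ vertices. Its Krull dimension is thus the first infinite ordinal.

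Simple noetherian domains of infinite Krull dimension have long been known (see \cite[\S6.6]{MR}), and tensor products of quantum tori of finite rank are studied in \cite{Gup2}. In infinite rank, the dimensions of the factors place no bound at all on that of a noetherian tensor product.

\begin{theorem}\label{ordinals}
Let $\alpha\ge1$ be an ordinal, and assume that the torsionfree rank of $\kx$ is infinite and at least $|\alpha|$.

{\rm(a)} There is a simple noetherian quantum torus over $\KK$ with Krull dimension $\alpha$.

{\rm(b)} If $\alpha\ge2$, there are simple hereditary noetherian quantum tori $\mathcal T_1$, $\mathcal T_2$ of Krull dimension $1$ such that $\mathcal T_1\otimes_\KK\mathcal T_2$ is noetherian of Krull dimension $\alpha$.
\end{theorem}

\begin{proof}
(a) Consider the graph whose vertices are the nonempty finite strictly decreasing sequences of ordinals less than $\alpha$. Two sequences are adjacent when one is a proper initial segment of the other. Let $X$ consist of two disjoint copies of this graph. It has no infinite clique.

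For a nonempty clique $\sigma$ with longest member $(\beta_1,\dots,\beta_k)$, set $\varphi(\sigma):=\beta_k+(k-|\sigma|)$. Since $\beta_{i+1}+1\le\beta_i$, we have $\varphi(\sigma)<\alpha$, and $\varphi$ strictly decreases when a vertex is added. So $h_X(\varnothing)\le\alpha$. By induction on $\beta_k$, the clique of all initial segments of $(\beta_1,\dots,\beta_k)$ has height at least $\beta_k$. Hence $h_X(\varnothing)=\alpha$, and Proposition \ref{graph} applies.

Each vertex is nonadjacent to the vertices of the other copy, so the only central monomials of $\mathcal T_X$ are scalars. The basis monomials are thus eigenvectors, with distinct weights, for conjugation by monomials. It follows that every nonzero ideal contains a monomial. Therefore $\mathcal T_X$ is simple.

(b) Keep the graph $X$, with vertex set $I$. Let $\mathcal T_1$ have multiplicatively independent parameters $q_{ij}$ for all $i<j$. Let $\mathcal T_2$ have parameters $q_{ij}^{-1}$ on the edges of $X$, and further independent parameters elsewhere. Each of these is the torus of a graph without edges, so it is simple and noetherian of Krull dimension $1$. Each is a directed union of hereditary algebras \cite{MP}, so it has weak dimension at most $1$. Being noetherian, it is hereditary.

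The tensor product is a quantum torus on $\ZZ^{(I)}\oplus\ZZ^{(I)}$. Rational vectors $(u_1,u_2)$ and $(w_1,w_2)$ are orthogonal exactly when $u_1\wedge w_1=u_2\wedge w_2$ and this bivector is supported on the edges of $X$. Write $h'$ for heights in $\mathcal T_X$, and $p_1,p_2$ for the two projections.

Let $L\ne0$ be isotropic. Then $p_1L$ is isotropic for $\mathcal T_X$. If one of $p_1L$, $p_2L$ has dimension at least $2$, then so does the other. In that case $p_1$ is injective on $L$, because $(0,w_2)\in L$ forces $u_2\wedge w_2=0$ for all $u_2\in p_2L$. In particular, $L$ is always finite dimensional, so the tensor product is noetherian.

If $p_1$ is not injective on $L$, then every isotropic subspace containing $L$ has dimension at most $2$, and $h(L)\le2-\dim L\le1$. If $p_1$ is injective on $L$ and $\dim L\ge2$, then it is injective on all larger isotropic subspaces, and $h(L)\le h'(p_1L)$. In the remaining case, these two bounds give $h(L)\le\max\{1,h'(p_1L)\}$. So $h(L)<\alpha$ in all cases, and $h(0)\le\alpha$. The diagonal copies of the isotropic subspaces for $\mathcal T_X$ show that $h(0)\ge\alpha$. Theorem \ref{abelian} completes the proof.
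\end{proof}

\begin{remark}
Some condition on the size of $\KK$ is necessary. Suppose $\KK$ is infinite, $G$ is abelian, and $\KK^eG$ satisfies \FI. For a maximal isotropic subgroup $L$, the group $G/L$ embeds in $\Hom(L,\kx)$. Hence $|G|\le|\KK|$, and so $|h(0)|\le|\KK|$. The Krull dimensions of noetherian quantum tori over $\CC$ are therefore exactly the ordinals of cardinality at most $2^{\aleph_0}$.
\end{remark}

\end{document}
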